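# A short proof of Kelly's upper bound on the rate of adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelly proved that, in the Moran model with mutation and selection of Yu, Etheridge and Cuthbertson, the expected mean fitness of $N$ individuals grows at rate $O(\log N/(\log\log N)^2)$. We prove this in about a page, by bounding the drift of one explicit function. The proof gives an explicit constant and holds at all times and for all $N\ge3$. A separate short argument improves the constant to $2\gamma+o(1)$, where $\gamma$ is the selection strength. This is the value predicted by travelling-wave heuristics.

## 1. Introduction

### The model

Fix $\mu>0$, $\gamma>0$ and $q\in[0,1]$. The fitnesses of $N$ individuals form a Markov chain $X_t=(X_t^1,\dots,X_t^N)$ on $\mathbb Z^N$, started from $X_0=(0,\dots,0)$. From a state $x$ the transitions are as follows.

- **Mutation.** For each $j$, the coordinate $x_j$ increases by $1$ at rate $q\mu$ and decreases by $1$ at rate $(1-q)\mu$.
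- **Resampling.** For each ordered pair $(i,j)$, the coordinate $x_j$ is set to $x_i$ at rate $1/N$.
- **Selection.** For each ordered pair $(i,j)$, the coordinate $x_j$ is set to $x_i$ at rate $\frac{\gamma}{N}(x_i-x_j)^+$.

We write $\bar x=\frac1N\sum_i x_i$, $\;x_{\max}=\max_i x_i$ and $\|x\|=\max_i|x_i|$.

### Previous results

Yu, Etheridge and Cuthbertson [9] introduced the model. For $q>0$ and any $\delta>0$, they proved that in the stationary regime the expected mean fitness grows at rate at least $(\log N)^{1-\delta}$ when $N$ is large. Kelly [5, Theorem 1] proved that there is a constant $C=C(\mu,q,\gamma)$ such that, for all large $N$,

$$
\frac{E[\bar X_t]}{t}\le \frac{C\log N}{(\log\log N)^2}\qquad\text{for all }t\ge\log\log N. \tag{1}
$$

His argument also bounds the expected maximum fitness. In [6] he gave a lower bound of the same order for the maximum fitness, in probability on bounded time intervals.

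The heuristics of [9, Section 3] and of Rouzine, Brunet and Wilke [7] lead to the asymptotic speed $2\gamma\log N/(\log\log N)^2$. Schweinsberg [8] proved the analogous prediction of Desai and Fisher [3] for a related model in which the mutation and selection parameters tend to zero. His assumptions exclude the fixed parameters considered here.

To my knowledge, the 32-page paper [5] contains the only previous proof of (1). That proof divides time according to whether the width $\max_iX^i_t-\min_iX^i_t$ is small or large. It treats small widths by couplings with multitype branching processes. It treats large widths by two labelling schemes and several random walk comparisons, and then counts the excursions between the two regimes.

### What is new

The main contribution is a short, elementary proof of the following statement, which contains (1).

**Theorem 1.** *Let $C=16(\gamma+5\mu+5)$. For all $N\ge3$ and all $t\ge0$,*

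$$
E[\bar X_t]\le \frac{C\,t\log N}{(\log\log N)^2}.
$$

The proof, in Section 2, shows that the function

$$
F(x)=\log\Big(\frac1N\sum_i e^{3ax_i}\Big)-2\log\Big(\frac1N\sum_i e^{ax_i}\Big) \tag{2}
$$

dominates $a\bar x$ and satisfies the same upper bound on its drift in every state. It therefore needs no estimate of the width, no coupling and no decomposition of time. The only outside tools are Jensen's inequality and Dynkin's formula for finite Markov chains.

Section 3 is a supplement and is not needed for Theorem 1. It uses a variant of $F$ to prove the upper bound with the predicted constant.

**Theorem 2.** *For fixed $\mu$, $q$ and $\gamma$, as $N\to\infty$,*

$$
\sup_{t>0}\frac{E[\bar X_t]}{t}\le(2\gamma+o(1))\,\frac{\log N}{(\log\log N)^2}.
$$

We do not prove a matching lower bound.

Generating functions of the fitness distribution are a standard tool in population genetics [2, 4], and they are used heuristically for this model in [9, Section 3]. Brunet, Derrida, Mueller and Munier [1] use the logarithm of a sum of exponentials as the position of a front. The new step here is to subtract two such logarithms with different exponents. The drift of each involves the distance from the front to the mean, which is hard to control, but this distance cancels in the estimate for the difference.

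## 2. Proof of Theorem 1

### The generator

Let $\Delta_{j,z}f(x)$ be the change in $f(x)$ when $x_j$ is replaced by $z$. The generator of $X$ is $L=L_0+L_1$, where $L_0$ describes mutation and resampling and $L_1$ describes selection:

$$
\begin{aligned}
L_0f&=\mu\sum_j\big(q\,\Delta_{j,x_j+1}f+(1-q)\,\Delta_{j,x_j-1}f\big)+\frac1N\sum_{i,j}\Delta_{j,x_i}f,\\
L_1f&=\frac\gamma N\sum_{i,j}(x_i-x_j)^+\,\Delta_{j,x_i}f .
\end{aligned}
$$

We use Dynkin's formula in the following form. For constants $c,K\ge0$,

$$
\text{if } |f(x)|\le c\|x\| \text{ and } Lf(x)\le K \text{ for all } x,\quad\text{then } E[f(X_t)]\le Kt. \tag{3}
$$

To justify this, let $M_t$ be the number of mutations up to time $t$, a Poisson variable with mean $N\mu t$. Only mutations can increase $\|X\|$, so $\|X_s\|\le M_t$ for $s\le t$. The chain stopped at $\tau_k=\inf\{s:\|X_s\|\ge k\}$ has finitely many states, so $E[f(X_{t\wedge\tau_k})]\le Kt$. Now let $k\to\infty$ and use dominated convergence, with dominating variable $cM_t$.

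### The function $F$

Let $a>0$. For a state $x$, put

$$
y_i=e^{ax_i},\qquad S=\sum_i y_i,\qquad T=\sum_i y_i^3,\qquad p_i=\frac{y_i}{S},\qquad r_i=\frac{y_i^3}{T}.
$$

Then $p$ and $r$ are probability vectors, and (2) reads $F=\log(T/N)-2\log(S/N)$. Clearly $|F(x)|\le5a\|x\|$. Jensen's inequality gives $T/N\ge(S/N)^3$ and $S/N\ge e^{a\bar x}$, so

$$
F(x)\ge\log(S/N)\ge a\bar x. \tag{4}
$$

### Step 1: selection

Adding the terms $(i,j)$ and $(j,i)$ shows that every probability vector $w$ satisfies

$$
\frac1N\sum_{i,j}(x_i-x_j)^+(w_i-w_j)=\frac1{2N}\sum_{i,j}(x_i-x_j)(w_i-w_j)=\sum_iw_ix_i-\bar x. \tag{5}
$$

If $x_i>x_j$, then $p_i-p_j$ and $r_i-r_j$ lie in $[0,1]$. On this interval $u/2\le\log(1+u)\le u$, so

$$
\Delta_{j,x_i}F=\log(1+r_i-r_j)-2\log(1+p_i-p_j)\le(r_i-r_j)-(p_i-p_j).
$$

Apply (5) to $r$ and to $p$. The two terms $\bar x$ cancel, leaving

$$
L_1F\le\gamma\Big(\sum_ir_ix_i-\sum_ip_ix_i\Big)\le\gamma\sum_ip_i\,(x_{\max}-x_i).
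$$

Since $e^{ax_{\max}}\le S$, we have $a(x_{\max}-x_i)\le\log(1/p_i)$. By Jensen's inequality,

$$
L_1F\le\frac\gamma a\sum_ip_i\log\frac1{p_i}\le\frac{\gamma\log N}{a}. \tag{6}
$$

### Step 2: mutation and resampling

We claim that for every $j$ and every $z\in\mathbb Z$,

$$
\Delta_{j,z}F\le\frac{e^{3az}}{T}+4p_j. \tag{7}
$$

Let primes denote values after $x_j$ is replaced by $z$. Then

$$
\Delta_{j,z}F=\log(T'/T)+2\log(S/S').
$$

The first term is at most $e^{3az}/T$, because $T'\le T+e^{3az}$. The second term is at most $0$ if $z\ge x_j$, and at most $-2\log(1-p_j)\le4p_j$ if $p_j\le\frac12$.

In the remaining case, $z<x_j$ and $p_j>\frac12$. Then $y_j$ is the largest of the $y_i$, and $y_i'\le y_j$ for all $i$. Hence

$$
\frac{T'}{(S')^2}\le y_j\,\frac{\sum_i(y_i')^2}{(S')^2}\le y_j,\qquad\text{while}\qquad\frac{T}{S^2}\ge y_jp_j^2>\frac{y_j}{4}.
$$

So $\Delta_{j,z}F\le\log4<2<4p_j$, which completes the proof of (7).

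The term $e^{3az}/T$ is at most $e^{3a}r_j$ when $z=x_j\pm1$, and equals $r_i$ when $z=x_i$. Therefore

$$
L_0F\le\mu\sum_j(e^{3a}r_j+4p_j)+\frac1N\sum_{i,j}(r_i+4p_j)=\mu(e^{3a}+4)+5\le5(\mu+1)e^{3a}. \tag{8}
$$

### Step 3: the choice of $a$

Take $a=\frac14\log\log N$, which is positive for $N\ge3$. Then $e^{3a}\le e^{4a}/a=(\log N)/a$. By (6) and (8), in every state,

$$
LF\le(\gamma+5\mu+5)\,\frac{\log N}{a}.
$$

Now (4) and (3) give

$$
E[\bar X_t]\le\frac{E[F(X_t)]}{a}\le(\gamma+5\mu+5)\,\frac{t\log N}{a^2}=\frac{C\,t\log N}{(\log\log N)^2}.\qquad\blacksquare
$$

**Remark.** The proof also recovers Kelly's bound on the maximum fitness. By (4), $F(x)\ge\log(S/N)\ge ax_{\max}-\log N$, so

$$
E\big[\max_iX^i_t\big]\le\frac{C\,t\log N}{(\log\log N)^2}+\frac{4\log N}{\log\log N}.
$$

For $t\ge\log\log N$ this is at most $(C+4)\,t\log N/(\log\log N)^2$.

## 3. Supplement: the constant $2\gamma$

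For $\theta\ge0$, define

$$
\Lambda_\theta(x)=\log\Big(\frac1N\sum_ie^{\theta x_i}\Big),\qquad p_i(\theta)=\frac{e^{\theta x_i}}{\sum_ke^{\theta x_k}},\qquad m_\theta=\sum_ip_i(\theta)x_i=\partial_\theta\Lambda_\theta .
$$

In this notation $F=\Lambda_{3a}-2\Lambda_a$. The factor $2$ paid for the crude bound $\log(1+u)\ge u/2$. A monotonicity argument removes it.

**Lemma 3.** *For $0<\theta\le b$, in every state,*

$$
L(\Lambda_b-\Lambda_\theta)\le\gamma(m_b-m_\theta)+\mu(e^b+2)+3.
$$

*Proof.* Put $D=\Lambda_b-\Lambda_\theta$.

*Selection.* Let $h(u)=u-\log(1+u)$. Its derivative $h'(u)=u/(1+u)$ is nonnegative and increasing on $[0,\infty)$. By (5),

$$
L_1\Lambda_\theta=\gamma(m_\theta-\bar x)-\frac\gamma N R(\theta),\qquad\text{where}\quad R(\theta)=\sum_{i,j:\,x_i>x_j}(x_i-x_j)\,h\big(p_i(\theta)-p_j(\theta)\big).
$$

We show that $R$ is nondecreasing. Write $p_i=p_i(\theta)$, so that $\partial_\theta p_i=p_i(x_i-m_\theta)$. Differentiating $R$ and collecting the coefficient of each $\partial_\theta p_i$ gives

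$$
R'(\theta)=\sum_ic_i\,p_i(x_i-m_\theta),\qquad\text{where}\quad c_i=\sum_j(x_i-x_j)\,h'(|p_i-p_j|).
$$

Order the indices so that $x_1\le\dots\le x_N$, and hence $p_1\le\dots\le p_N$. For fixed $j$, the term $(x_i-x_j)h'(|p_i-p_j|)$ is nonpositive for $i\le j$ and nonnegative for $i\ge j$. Its absolute value does not decrease as $i$ moves away from $j$, so the term is nondecreasing in $i$. Thus $c_1\le\dots\le c_N$, and

$$
R'(\theta)=\frac12\sum_{i,k}p_ip_k(c_i-c_k)(x_i-x_k)\ge0.
$$

It follows that $R(b)\ge R(\theta)$, and so $L_1D\le\gamma(m_b-m_\theta)$.

*Mutation and resampling.* The analogue of (7) is

$$
\Delta_{j,z}D\le\frac{e^{bz}}{\sum_ke^{bx_k}}+2p_j(\theta). \tag{9}
$$

The first term on the right bounds $\Delta_{j,z}\Lambda_b$. As in Step 2, the second bounds $-\Delta_{j,z}\Lambda_\theta$ if $z\ge x_j$ or $p_j(\theta)\le\frac12$. In the remaining case $z<x_j=x_{\max}$ and $p_j(\theta)>\frac12$. Then the weighted average

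$$
e^{D}=\sum_kp_k(\theta)\,e^{(b-\theta)x_k}
$$

exceeds $\frac12e^{(b-\theta)x_j}$ before the replacement and is at most $e^{(b-\theta)x_j}$ after it. So $\Delta_{j,z}D\le\log2<2p_j(\theta)$, which proves (9). Summing as in (8) gives $L_0D\le\mu(e^b+2)+3$. $\blacksquare$

*Proof of Theorem 2.* For $b>0$, let

$$
G(x)=\int_0^b(\Lambda_b-\Lambda_\theta)\,d\theta=\int_0^b\theta\,m_\theta\,d\theta .
$$

The left side of (5) is nonnegative for $w=p(\theta)$, so $\bar x\le m_\theta\le x_{\max}$. Therefore $G(x)\ge b^2\bar x/2$ and $|G(x)|\le b^2\|x\|/2$. Since $\Lambda_0=0$ and $\Lambda_b\ge bx_{\max}-\log N$, we also have

$$
\int_0^b(m_b-m_\theta)\,d\theta=b\,m_b-\Lambda_b\le\log N.
$$

At each state $L$ is a finite sum, so it commutes with the integral defining $G$. Lemma 3 then gives

$$
LG\le\gamma\log N+b\,(\mu e^b+2\mu+3).
$$

By (3), for all $t>0$ and $b>0$,

$$
\frac{E[\bar X_t]}{t}\le\frac{2\gamma\log N}{b^2}+\frac{2(\mu e^b+2\mu+3)}{b}.
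$$

Choose $b$ so that $e^b=\log N/(\log\log N)^2$. Then $b\sim\log\log N$. The first term is $(2\gamma+o(1))\log N/(\log\log N)^2$, and the second is $O(\log N/(\log\log N)^3)$. $\blacksquare$
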